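\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Strings of digits which are prime in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
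We prove that there are two distinct bases in which infinitely many strings of digits simultaneously represent prime numbers. More generally, for every $m\ge2$, any set of at least $C_m\log\log Y$ bases not exceeding $Y$ contains $m$ bases with this property. The proof combines the Maynard--Tao sieve with a Bombieri--Vinogradov type theorem for the integers obtained by reading the digits of a prime in other bases. The exponent of distribution in this theorem is an absolute constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

We fix integers $k\ge2$ and $B\ge2$, and distinct integers $b_1,\dots,b_k\ge B$, called the bases. The digits are $0,\dots,B-1$. The integer $L$ is always large in terms of $B,b_1,\dots,b_k$, and $o(1)$ refers to $L\to\infty$. Constants which are not said to be absolute may depend on $B,b_1,\dots,b_k$, and on $\varepsilon$ when it appears. This applies to the symbols $O$, $\ll$, $\gg$ and to the letter $c$, which stands for a positive constant that may change at each occurrence.

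The letter $p$ is reserved for primes. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. As usual $\mu$ and $\varphi$ are the functions of M\"obius and Euler, and $\omega(n)$ counts the distinct prime factors of $n$. We write $\e(t)=\exp(2\pi\mathrm{i}t)$, and $\norm{t}$ for the distance from $t$ to $\Z$.

For $\alpha\in\Q/\Z$, let $q(\alpha)$ be the denominator of $\alpha$ in lowest terms. The height of $\bal\in(\Q/\Z)^k$ is $H(\bal)=q(\alpha_1)\cdots q(\alpha_k)$. Finally $\mathbf e_1=(1,0,\dots,0)$.

\section{Introduction}

No explicit integer $h\ge1$ is known to be the difference of two primes infinitely often. However, Zhang \cite{Zh} proved that such an $h$ exists. Maynard \cite{May15}, and independently Tao, then showed that every sufficiently long admissible tuple has infinitely many translates containing at least $m$ primes.

Over the same period, the digits of primes have become much better understood. Mauduit and Rivat \cite{MR10} proved the equidistribution of their sum in residue classes. Bourgain \cite{Bo} and Swaenepoel \cite{Sw} were able to prescribe a positive proportion of them. Maynard \cite{May19,May22} found primes with missing digits, and Nath \cite{Na} studied these primes in arithmetic progressions. The expansions of one prime in two bases were compared by Drmota, Mauduit and Rivat \cite{DMR}, and in any number of bases by M\"ullner and Shubin \cite{MS}. All these results concern a single prime. When its digits are used to form a second integer, the known results only provide an almost prime. Thus Dartyge, Rivat and Swaenepoel \cite{DRS} proved that infinitely many primes have a reverse with a bounded number of prime factors.

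We consider here the second integer obtained by keeping the digits and changing the base. For example, the string $101$ represents the primes $5$, $17$, $37$ and $101$ in the bases $2$, $4$, $6$ and $10$.

\begin{definition}
A finite set $S$ of integers $\ge2$ is \emph{compatible} if there are infinitely many polynomials $f$ with coefficients in $\{0,\dots,\min S-1\}$ such that $f(b)$ is prime for every $b\in S$.
\end{definition}

Strings which are prime in several bases are the subject of \cite{Ri}, and they are tabulated for small pairs of bases in a two-parameter family of sequences in \cite{OEIS}. One expects every pair of bases to be compatible. For a given pair, this is a binary problem of the same nature as the twin prime conjecture. To our knowledge, it was not known whether any compatible pair exists.

We show that compatible sets of every cardinality exist. Let
\[
\mathcal P_L=\Big\{X^L+\sum_{0\le j<L}f_jX^j:\ f_j\in\{0,\dots,B-1\}\Big\},
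\]
so that $\abs{\mathcal P_L}=B^L$.

\begin{theorem}\label{thm:main}
There exist absolute constants $B_0,C,\eta>0$ with the following property. Let $m\ge2$, $k\ge\exp(Cm)$, $B\ge B_0$, and let $b_1,\dots,b_k$ be distinct integers in $[B,B^{1+\eta}]$. For all sufficiently large $L$,
\[
\abs{\{f\in\mathcal P_L:\ \text{at least $m$ of } f(b_1),\dots,f(b_k)\text{ are prime}\}}\gg\frac{B^L}{L^k}.
\]
In particular, $m$ of these bases form a compatible set.
\end{theorem}

The bases need not be assumed close to each other, provided there are enough of them.

\begin{theorem}\label{thm:sets}
For every $m\ge2$ there exists $C_m$, depending only on $m$, such that for $Y\ge16$ any set of at least $C_m\log\log Y$ integers in $[2,Y]$ has a compatible subset of cardinality $m$.
\end{theorem}

\begin{corollary}\label{cor:bases}
The following statements hold.
\begin{enumerate}
\item[(i)] All but at most $C_m\log\log Y$ of the bases $b\le Y$ belong to a compatible set of cardinality $m$.
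\item[(ii)] The compatible pairs have positive lower density among all pairs of bases. Moreover, there exists $h\ge1$ such that $\{b,b+h\}$ is compatible for infinitely many $b$.
\item[(iii)] For every $g\ge2$ there exist positive integers $s<t$, bounded by an absolute constant, such that $\{g^s,g^t\}$ is compatible.
\end{enumerate}
\end{corollary}

For $g=10$, the last statement means that infinitely many primes remain prime when their decimal expansion is cut into blocks of $s$ digits, starting from the right, and $t-s$ zeros are inserted between consecutive blocks.

As with bounded gaps, the method does not say which bases are selected. We do not prove the compatibility of any specified pair, and in particular the case $\{2,10\}$ remains open.

In order to sieve, we need the joint distribution of $f(b_2),\dots,f(b_k)$ in residue classes when $f(b_1)$ is prime.

\begin{notation}
We write $\mathbb E$ for the average over $f\in\mathcal P_L$, and
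\[
\Delta=\prod_{i}b_i\prod_{i<j}\abs{b_i-b_j}.
\]
For a $k$-tuple $\bd$ of positive integers and $\ba\in\Z^k$, we put $\abs{\bd}=d_1\cdots d_k$, $\omega(\bd)=\omega(d_1)+\dots+\omega(d_k)$ and
\[
R(f;\bd,\ba)=\prod_{i=1}^k\one_{f(b_i)\equiv a_i\bmod d_i}-\frac1{\abs{\bd}}.
\]
With $\theta$ as in the next theorem, $\mathcal D_L$ is the set of the $\bd$ such that $\abs{\bd}\le B^{\theta L}$ and $\gcd(\abs{\bd},\Delta)=1$.
\end{notation}

The primes dividing $\Delta$ have to be excluded. Indeed $f(b_i)\equiv f_0\bmod b_i$ and $f(b_i)\equiv f(b_j)\bmod(b_i-b_j)$.

\begin{theorem}\label{thm:BV}
There exist absolute constants $B_0,\eta,\theta>0$ (defined in \eqref{eq:constants} and \eqref{eq:B0}) such that, if
\begin{equation}\label{eq:hyp}
B\ge B_0\quad\text{and}\quad b_1\le B^{1+\eta},
\end{equation}
then
\[
\sum_{\substack{\bd\in\mathcal D_L\\ d_1=1}}\max_{\ba\in\Z^k}\abs{\E\vartheta(f(b_1))R(f;\bd,\ba)}\ll\exp(-c\sqrt L).
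\]
\end{theorem}

The uniformity of $\theta$ is the main point. The sieve requires a number of bases which is exponential in $1/\theta$, and $k$ distinct bases cannot all be smaller than $k$. An exponent which decreased like a power of the largest base would therefore be of no use.

\section{Description of the proof}

The sieve is set up in Section~\ref{sec:sieve}. We use the weights of Maynard and Tao, in the smooth form of \cite{Poly}. The congruences are detected by additive characters. Writing $\langle\bal,f\rangle=\sum_i\alpha_if(b_i)$, we are led to the sums
\begin{equation}\label{eq:defS}
\mathcal S(\bal)=\E\vartheta(f(b_1))\e(\langle\bal,f\rangle).
\end{equation}

Without the factor $\vartheta$, the modulus of this average is a product $\Phi_L(\bal)$ of Dirichlet kernels, which we study in Section~\ref{sec:fourier}. Any $k$ consecutive factors allow us to eliminate all the coordinates of $\bal$ but one, and this gives a bound for high moments. For $k=2$ such an elimination, followed by high moments, is used in \cite[Section~6]{DRS}, where it rests on a lemma of Mauduit and Rivat \cite{MR09}. We count the large values in the manner of \cite{CDG} and \cite[Section~4]{EV}.

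The saving obtained in this way is a very small power, depending on the bases. We therefore ask of it only to improve on a second estimate, based on positivity and on the divisor bound, which fails by just a factor $H(\bal)^\varepsilon$ and holds in a range independent of the bases. Splitting a product into two blocks treated in mean square and one block treated by a high moment is a device of Tuxanidy and Panario \cite{TP}. The outcome is Proposition~\ref{prop:mean}. It also saves $r^{1/2}$ when $q(\alpha_1)$ is restricted to the multiples of $r$.

The primes enter in Section~\ref{sec:primes}. As in Maynard \cite{May22}, the $L^1$ norm of $\Phi_L$ is so small that Vinogradov's estimate handles the minor arcs. Like Leng and Sawhney \cite{LS}, we replace the primes by an approximant with a power saving on the Fourier side. Ours is built from averages over short intervals. A character of conductor $r$ appears in it with a Gauss sum of size $r^{1/2}$, which is exactly compensated by Proposition~\ref{prop:mean}. A theorem of Gallagher then bounds the total contribution of all the characters.

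\section{Sieve approach}\label{sec:sieve}

Let $\mathcal R_k=\{\mathbf s\in[0,\infty)^k:\ s_1+\dots+s_k\le1\}$. For a real square integrable function $G$ supported in $\mathcal R_k$, put
\[
I(G)=\int G^2,\qquad J_i(G)=\int\Big(\int G\,ds_i\Big)^2\prod_{j\ne i}ds_j.
\]

\begin{lemma}\label{lem:maynard}
If $k$ exceeds an absolute constant, there exists $G$ such that
\begin{equation}\label{eq:JI}
\sum_{i=1}^kJ_i(G)>\tfrac12(\log k)\,I(G)
\end{equation}
and $G$ is a finite sum of products $G_1(s_1)\cdots G_k(s_k)$ supported in $\mathcal R_k$, where the $G_i$ are real, smooth and compactly supported in $(0,\infty)$.
\end{lemma}

\begin{proof}
By \cite[Proposition~4.3]{May15}, the supremum of $\sum_iJ_i(G)/I(G)$ over the functions supported in $\mathcal R_k$ exceeds $\log k-2\log\log k-2$ for large $k$. The sums of products in the statement are dense in $L^2(\mathcal R_k)$, and $I$ and the $J_i$ are continuous on this space.
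\end{proof}

The next lemma is proved by the method of \cite{Poly}.

\begin{lemma}\label{lem:sums}
Let $h\in\{2,4\}$ and let $F_1,\dots,F_h$ be fixed smooth functions with compact support on $[0,\infty)$. As $z\to\infty$, the sum
\[
\Sigma=\sum_{\gcd(v_1\cdots v_h,\Delta)=1}\frac1{\lcm(v_1,\dots,v_h)}\prod_{j=1}^h\mu(v_j)F_j\Big(\frac{\log v_j}{\log z}\Big)
\]
is $O(1/\log z)$, with a constant depending also on the $F_j$. If $h=2$, then
\[
\Sigma=\frac{\Delta}{\varphi(\Delta)\log z}\Big(\int_0^\infty F_1'(t)F_2'(t)\,dt+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Extend $F_j$ to a smooth function with compact support on $\R$. Fourier inversion applied to $e^tF_j(t)$ gives $F_j(t)=\int\widetilde F_j(\xi)e^{-(1+\mathrm i\xi)t}d\xi$, with $\widetilde F_j$ rapidly decreasing. Putting $s_j=(1+\mathrm i\xi_j)/\log z$, we get
\[
\Sigma=\int_{\R^h}E(\boldsymbol\xi)\prod_j\widetilde F_j(\xi_j)\,d\boldsymbol\xi,\qquad
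E(\boldsymbol\xi)=\prod_{p\nmid\Delta}\Big(1-\frac1p+\frac1p\prod_j(1-p^{-s_j})\Big).
\]
Let $T=1+\max_j\abs{\xi_j}$ and $z_1=z^{1/T}$. For $p\le z_1$ we have $\abs{1-p^{-s_j}}\le\log p/\log z_1\le1$. By Mertens' estimates, the product over these primes is $O(1/\log z_1)$. For $p>z_1$ the factor has modulus at most $1+15p^{-1-1/\log z}$, and $\sum_{p>z_1}p^{-1-1/\log z}\le\log T+O(1)$. Hence
\[
E(\boldsymbol\xi)\ll T^{16}/\log z,
\]
which proves the first assertion. For $h=2$ and fixed $\boldsymbol\xi$, comparing Euler products gives
\[
E(\boldsymbol\xi)\sim\frac\Delta{\varphi(\Delta)}\,\frac{\zeta(1+s_1+s_2)}{\zeta(1+s_1)\zeta(1+s_2)}
\sim\frac\Delta{\varphi(\Delta)\log z}\,\frac{(1+\mathrm i\xi_1)(1+\mathrm i\xi_2)}{2+\mathrm i\xi_1+\mathrm i\xi_2}.
\]
The integral of the last fraction against $\widetilde F_1(\xi_1)\widetilde F_2(\xi_2)$ is $\int_0^\infty F_1'F_2'$. We conclude by dominated convergence.
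\end{proof}

We now define the weights. Let
\[
\mathcal E=\{f\in\mathcal P_L:\ \gcd(f(b_1)\cdots f(b_k),\Delta)=1\},\qquad\rho_L=\E\one_{\mathcal E}(f).
\]
With $G$ given by Lemma~\ref{lem:maynard}, we put $F(\mathbf t)=\int_{t_1}^\infty\cdots\int_{t_k}^\infty G$, $z=B^{\theta L/4}$ and
\begin{equation}\label{eq:nu}
\nu(f)=\one_{\mathcal E}(f)\Bigg(\sum_{v_1\mid f(b_1),\dots,v_k\mid f(b_k)}\mu(v_1)\cdots\mu(v_k)\,F\Big(\frac{\log v_1}{\log z},\dots,\frac{\log v_k}{\log z}\Big)\Bigg)^2.
\end{equation}
Only the terms with $v_1\cdots v_k\le z$ contribute. The arithmetic information needed to average $\nu$ is the following. It will be proved in Section~\ref{sec:end}.

\begin{proposition}\label{prop:level}
Under \eqref{eq:hyp} we have
\begin{gather}
\rho_L\gg1,\qquad\E\vartheta(f(b_1))\one_{\mathcal E}(f)=\frac\Delta{\varphi(\Delta)}\rho_L+o(1),\label{eq:mainterms}\\
\sum_{\bd\in\mathcal D_L}15^{\omega(\bd)}\abs{\E\one_{\mathcal E}(f)R(f;\bd,\mathbf0)}\ll\exp(-c\sqrt L),\label{eq:level1}\\
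\sum_{\substack{\bd\in\mathcal D_L\\d_1=1}}15^{\omega(\bd)}\abs{\E\vartheta(f(b_1))\one_{\mathcal E}(f)R(f;\bd,\mathbf0)}\ll\exp(-c\sqrt L).\label{eq:level2}
\end{gather}
\end{proposition}

\section{Auxiliary lemmas and choice of the constants}

We use three classical results on primes.

\begin{lemma}[Vinogradov]\label{lem:vinogradov}
If $N\ge2$, $\gcd(a,q)=1$ and $\abs{t-a/q}\le q^{-2}$, then
\[
\sum_{n\le N}\vartheta(n)\e(tn)\ll\big(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\big)(\log N)^4.
\]
\end{lemma}

\begin{proof}
See \cite[Chapter~25]{Da}. The higher prime powers contribute $O(N^{1/2})$.
\end{proof}

\begin{lemma}[Gallagher]\label{lem:gallagher}
There is an absolute constant $c_0>0$ such that, if $N$ is large, $\exp(\sqrt{\log N})\le P\le N^{c_0}$, $y\ge N/P$ and $0\le n\le N-y$, then
\[
\sum_{r\le P}\ \sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\Big|\sum_{n<p\le n+y}\chi(p)\log p\Big|\ll y.
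\]
\end{lemma}

\begin{proof}
By \cite[Theorem~7]{Ga} (see also \cite[Lemma~4.3]{MV}), the left-hand side is $O(y)$ after one has subtracted the main term for $r=1$ and the term coming from a possible exceptional zero. Each of these two terms is itself $O(y)$.
\end{proof}

\begin{lemma}\label{lem:short}
For fixed coprime integers $a$ and $q\ge1$ we have, as $n\to\infty$ and uniformly for $n^{3/4}\le y\le n$,
\[
\sum_{\substack{n<p\le n+y\\ p\equiv a\bmod q}}\log p\sim\frac y{\varphi(q)}.
\]
\end{lemma}

\begin{proof}
This is contained in the Bombieri--Vinogradov theorem for short intervals \cite{PPS}.
\end{proof}

We next majorize the kernel
\[
K(u)=\frac1B\Big|\sum_{0\le a<B}\e(au)\Big|
\]
by a polynomial with nonnegative coefficients. For its square this is unnecessary, since
\begin{equation}\label{eq:fejer}
K(u)^2=\sum_{\abs h<B}\frac{B-\abs h}{B^2}\e(hu).
\end{equation}

\begin{lemma}\label{lem:majorant}
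There exists $\Psi(u)=\sum_{\abs h<B}\psi(h)\e(hu)$ such that $K\le\Psi$ on $\R$ and $0\le\psi(h)\le15B^{-1}\log B$ for all $h$.
\end{lemma}

\begin{proof}
With $M$ running over the powers $1,2,4,\dots$ not exceeding $B$, let
\[
\Psi(u)=\frac5B\sum_M\frac1M\Big|\sum_{0\le a<M}\e(au)\Big|^2.
\]
Its coefficients are nonnegative and at most $5B^{-1}(1+\log B/\log2)\le15B^{-1}\log B$. Given $u$, put $V=\min(B,1/(2\norm u))\ge1$, so that $K(u)\le V/B$. Choose $M$ with $V/2<M\le V$. Since $M\norm u\le1/2$, the corresponding sum over $a$ has modulus at least $2M/\pi$. Therefore $\Psi(u)\ge20M/(\pi^2B)\ge V/B$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $g\in\Z[X]$ is nonzero and its coefficients have modulus less than $B$, then $g(b_i)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
A nonzero integer root divides the lowest nonzero coefficient, and $b_i\ge B$.
\end{proof}

We now fix
\begin{equation}\label{eq:constants}
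\sigma=\min\Big(\frac1{100},\frac{c_0}3\Big),\qquad\eta=\frac\sigma{20},\qquad\theta=\frac\sigma5,
\end{equation}
and an integer $B_0\ge2$ such that
\begin{equation}\label{eq:B0}
30\log B\le B^\eta\qquad(B\ge B_0).
\end{equation}
In Sections~\ref{sec:fourier} and~\ref{sec:primes} we assume \eqref{eq:hyp}. Lemma~\ref{lem:majorant} then gives
\begin{equation}\label{eq:psi}
2\psi(h)\le B^{\eta-1}\le b_1^{2\eta-1}\le b_1^{-2/3}.
\end{equation}

\section{Fourier transform}\label{sec:fourier}

\subsection{Product formula and $L^1$ norm}

For $\bal\in(\R/\Z)^k$ we put
\[
u_j=u_j(\bal)=\sum_{i=1}^k\alpha_ib_i^j,\qquad\Phi_\ell(\bal)=\prod_{0\le j<\ell}K(u_j).
\]
Since $\langle\bal,f\rangle=u_L+\sum_{j<L}f_ju_j$ and the digits $f_j$ are independent,
\begin{equation}\label{eq:product}
\abs{\E\e(\langle\bal,f\rangle)}=\Phi_L(\bal).
\end{equation}

\begin{lemma}\label{lem:L1}
For every $\bal$ we have $\int_0^1\Phi_L(\bal+t\mathbf e_1)\,dt\le b_1^{(2\eta-1)L}$.
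\end{lemma}

\begin{proof}
Bound the integrand by $\prod_{j<L}\Psi(u_j+tb_1^j)$ and expand. By Lemma~\ref{lem:nonzero}, only the term $\psi(0)^L$ survives the integration. It remains to use \eqref{eq:psi}.
\end{proof}

\subsection{Pointwise bounds}

For $\beta\in\R/\Z$ and $b\ge2$, let $N_\ell(\beta,b)$ be the number of $j\in\{0,\dots,\ell\}$ such that $\norm{b^j\beta}\ge1/(2b)$.

\begin{lemma}\label{lem:elimination}
There exists $c_1>0$ such that, for all $\bal$, $\ell\ge1$ and $1\le i\le k$,
\[
\Phi_\ell(\bal)\ll\exp\big(-c_1N_\ell(\Delta\alpha_i,b_i)\big).
\]
\end{lemma}

\begin{proof}
The polynomial
\[
\Delta\prod_{i'\ne i}\frac{X-b_{i'}}{b_i-b_{i'}}=\sum_{0\le v<k}a_vX^v
\]
has integer coefficients. It takes the value $\Delta$ at $b_i$ and vanishes at the other bases. Hence
\[
\sum_{0\le v<k}a_vu_{j+v}=\Delta\alpha_ib_i^j\qquad(j\ge0).
\]
If $j$ is counted by $N=N_\ell(\Delta\alpha_i,b_i)$, one of $\norm{u_j},\dots,\norm{u_{j+k-1}}$ is therefore at least $\xi=(2b_i\sum_v\abs{a_v})^{-1}$. At least $N-k$ of these $j$ satisfy $j\le\ell-k$. It follows that $\norm{u_j}\ge\xi$ for at least $(N-k)/k$ indices $j<\ell$. As $K\le1$ and $\max_{\norm u\ge\xi}K(u)<1$, the lemma is proved.
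\end{proof}

\begin{definition}
A point $\bal\in(\Q/\Z)^k$ is \emph{generic} if $H(\bal)$ has a prime factor which does not divide $\Delta$.
\end{definition}

\begin{lemma}\label{lem:pointwise}
There exists $c_2>0$ such that $\Phi_\ell(\bal)\ll\exp(-c_2\ell/\log H(\bal))$ for all generic $\bal$ and all $\ell\ge1$.
\end{lemma}

\begin{proof}
Choose $i$ such that $q(\alpha_i)$ has a prime factor not dividing $\Delta$. Since $b_i\mid\Delta$, we have $\|\Delta\alpha_ib_i^j\|\ge1/H(\bal)$ for every $j\ge0$. Moreover $\norm\beta<1/(2b_i)$ implies $\norm{b_i\beta}\ge2\norm\beta$. Thus a run of consecutive indices which are not counted by $N_\ell(\Delta\alpha_i,b_i)$ has length at most $\log H(\bal)/\log2$. We conclude by Lemma~\ref{lem:elimination}.
\end{proof}

\subsection{Mean values}

In the next two lemmas $Z\ge1$ is a real number and $\lambda=\lambda(Z)$ is the least integer such that $B^\lambda\ge(2Z)^2$.

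\begin{lemma}\label{lem:moment}
There exists $\kappa\ge1$, independent of $Z$, such that
\[
\sum_{H(\bal)<2Z}\Phi_\lambda(\bal)^\kappa\ll Z^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $b$ be one of the bases and let $q(\beta)<2Z$. Denote by $x_j$ the representative of $b^j\beta$ in $(-\frac12,\frac12]$. For $0\le j<\lambda$, the number $t_j=bx_j-x_{j+1}$ is an integer of modulus at most $b$, and
\[
\Big|x_0-\sum_{0\le j<\lambda}t_jb^{-j-1}\Big|=b^{-\lambda}\abs{x_\lambda}\le\frac1{2(2Z)^2}.
\]
Distinct fractions with denominators less than $2Z$ differ by more than $(2Z)^{-2}$, so the sequence $(t_j)$ determines $\beta$. If $\abs{x_j}$ and $\abs{x_{j+1}}$ are both less than $1/(2b)$, then $t_j=0$. Hence at most $2N_\lambda(\beta,b)$ of the $t_j$ are nonzero. For any $A>0$ this yields
\[
\sum_{q(\beta)<2Z}\exp\big(-2AN_\lambda(\beta,b)\big)\le(1+2be^{-A})^\lambda.
\]
Take $A$ so large that $\prod_i(1+2b_ie^{-A})\le B^{1/4}$ and $\kappa=2kA/c_1\ge1$. Using Lemma~\ref{lem:elimination} once for each $i$, we get
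\[
\Phi_\lambda(\bal)^\kappa\ll\prod_{i=1}^k\exp\big(-2AN_\lambda(\Delta\alpha_i,b_i)\big).
\]
Multiplication by $\Delta$ on $\Q/\Z$ is $\Delta$-to-one and does not increase denominators. The sum in the statement is therefore $\ll\Delta^kB^{\lambda/4}\ll Z^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:positivity}
Let $1\le r<2Z$ be an integer and $s=\lfloor\log r/\log b_1\rfloor$, so that $s\le\lambda$. For every $\varepsilon>0$,
\[
\sum_{\substack{H(\bal)<2Z\\ r\mid q(\alpha_1)}}\frac{\Phi_s(\bal)}{H(\bal)}\prod_{\lambda\le j<3\lambda}K(u_j)\ll r^{-2/3}Z^\varepsilon.
\]
\end{lemma}

\begin{proof}
By $K\le\Psi$ and the inequality $2xy\le x^2+y^2$, it is enough to bound the sum of $P(\bal)/H(\bal)$ over the same $\bal$, where
\[
P(\bal)=\prod_{0\le j<s}\Psi(u_j)\prod_{j\in\mathcal J}K(u_j)^2
\]
and $\mathcal J$ is either $[\lambda,2\lambda)$ or $[2\lambda,3\lambda)$. By \eqref{eq:fejer},
\[
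P(\bal)=\sum_g\varpi(g)\e(\langle\bal,g\rangle),\qquad
\varpi(g)=\prod_{0\le j<s}\psi(g_j)\prod_{j\in\mathcal J}\frac{B-\abs{g_j}}{B^2}\ge0.
\]
Here $g=\sum_jg_jX^j$ runs over the integer polynomials with $\abs{g_j}<B$ for all $j$, and $g_j=0$ unless $j<s$ or $j\in\mathcal J$. Since $P\ge0$, we may add the fractions which are not in lowest terms. By orthogonality, our sum is then at most
\begin{equation}\label{eq:physical}
\sum_g\varpi(g)\sum_{\substack{q_1\cdots q_k<2Z\\ r\mid q_1}}\ \prod_{i=1}^k\one_{q_i\mid g(b_i)}.
\end{equation}

We have $\varpi(0)\le B^{-\lambda}\le Z^{-2}$. The contribution of $g=0$ is thus $\ll Z^{\varepsilon-1}\ll r^{-2/3}Z^\varepsilon$.

If $g\ne0$, Lemma~\ref{lem:nonzero} gives $0<\abs{g(b_i)}<b_i^{3\lambda}\le(2Z)^{O(1)}$. By the divisor bound, the inner sum in \eqref{eq:physical} is $\ll Z^\varepsilon\one_{r\mid g(b_1)}$. It remains to show that
\begin{equation}\label{eq:mass}
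\sum_{g:\ r\mid g(b_1)}\varpi(g)\ll r^{-2/3}.
\end{equation}
Fix the $g_j$ with $j\in\mathcal J$, whose weights have total mass $1$. The integer $\sum_{j<s}g_jb_1^j$ has modulus less than $b_1^s\le r$ and lies in a prescribed class modulo $r$, so it takes at most two values. Given its value, $g_0,g_1,\dots$ are successively determined modulo $b_1$, which leaves at most two choices for each of them. By \eqref{eq:psi}, the sum in \eqref{eq:mass} is at most
\[
2\big(2\max_h\psi(h)\big)^s\le2b_1^{-2s/3}\le2(b_1/r)^{2/3}.\qedhere
\]
\end{proof}

We now combine these estimates.

\begin{proposition}\label{prop:mean}
There exists $\delta\in(0,\frac1{40}]$, depending on $B$ and the bases, such that for all integers $\ell\ge63$, $r\ge1$ and all real $Z\ge1$,
\begin{gather}
\sum_{\substack{Z\le H(\bal)\le B^{\ell/7}\\ r\mid q(\alpha_1)}}\frac{\Phi_\ell(\bal)}{H(\bal)^{1-\delta}}\ll r^{-1/2}Z^{-\delta},\label{eq:tail}\\
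\sum_{\substack{H(\bal)\le B^{\ell/7},\ \bal\text{ generic}\\ r\mid q(\alpha_1)}}\frac{\Phi_\ell(\bal)}{H(\bal)^{1-\delta}}\ll r^{-1/2}\exp(-c\sqrt\ell).\label{eq:generic}
\end{gather}
\end{proposition}

\begin{proof}
For $1\le Z\le B^{\ell/7}$ we have $3\lambda\le6\ell/7+9\le\ell$. Put
\[
\Sigma(Z,r)=\sum_{\substack{Z\le H(\bal)<2Z\\ r\mid q(\alpha_1)}}\frac{\Phi_\ell(\bal)}{H(\bal)}.
\]
This sum is empty unless $r<2Z$, and Lemma~\ref{lem:positivity} gives
\begin{equation}\label{eq:first}
\Sigma(Z,r)\ll r^{-2/3}Z^\varepsilon.
\end{equation}
For a second bound, let $\delta_0=1/(4\kappa)\le1/4$. We have $\Phi_\lambda\le Z^{-\delta_0}+Z^{1/4}\Phi_\lambda^\kappa$, since the last term exceeds $1$ whenever $\Phi_\lambda>Z^{-\delta_0}$. Hence
\[
\Phi_\ell(\bal)\le Z^{-\delta_0}\prod_{\lambda\le j<3\lambda}K(u_j)+Z^{1/4}\Phi_\lambda(\bal)^\kappa.
\]
Lemma~\ref{lem:positivity} with $r=1$ and $s=0$, together with Lemma~\ref{lem:moment}, now gives
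\begin{equation}\label{eq:second}
\Sigma(Z,r)\le\Sigma(Z,1)\ll Z^{\varepsilon-\delta_0}+Z^{-1/4}\ll Z^{\varepsilon-\delta_0}.
\end{equation}
We multiply \eqref{eq:first} raised to the power $3/4$ by \eqref{eq:second} raised to the power $1/4$. With $\delta=\delta_0/10$ and $\varepsilon=\delta_0/20$ we obtain $\Sigma(Z,r)\ll r^{-1/2}Z^{-2\delta}$. A dyadic summation proves \eqref{eq:tail}.

To prove \eqref{eq:generic}, take $Z=\exp(\frac12\sqrt{c_2\ell})$. The heights $H(\bal)\ge Z$ are covered by \eqref{eq:tail}. Smaller heights occur only if $r<Z$, and for them $\Phi_\ell(\bal)\ll Z^{-4}$ by Lemma~\ref{lem:pointwise}. For every $D\ge1$ we have
\begin{equation}\label{eq:count}
\sum_{H(\bal)\le D}H(\bal)^{\delta-1}\le\sum_{q_1\cdots q_k\le D}D^\delta\ll D^{1+2\delta}.
\end{equation}
The small heights therefore contribute $\ll Z^{-2}\le r^{-1/2}Z^{-1}$.
\end{proof}

\section{Exponential sums with a prime value}\label{sec:primes}

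In this section we estimate the sums \eqref{eq:defS}. We set
\[
x=b_1^L,\qquad Q=x^\sigma,\qquad y=\lfloor x/Q^2\rfloor,\qquad\ell=\lfloor L/2\rfloor,\qquad D=\Delta^kB^{\theta L}.
\]
For $f\in\mathcal P_L$ we have $x\le f(b_1)<2x$. By \eqref{eq:hyp} and \eqref{eq:constants},
\begin{equation}\label{eq:sizes}
D\ll Q^{1/5},\qquad DQ\le B^{\ell/7}.
\end{equation}

\subsection{Removing the minor arcs}

Let $\vartheta_0=\vartheta\one_{[1,3x]}$. For $n\in\Z$ and $\beta\in\Q/\Z$ we define
\[
\gamma(n,\beta)=\frac1y\sum_{n<n'\le n+y}\vartheta_0(n')\e(-\beta n'),\qquad
\vartheta^\sharp(n)=\sum_{q(\beta)\le Q}\gamma(n,\beta)\e(\beta n).
\]
Both $\vartheta_0$ and $\vartheta^\sharp$ have finite support.

\begin{lemma}\label{lem:approximant}
Uniformly for $t\in\R$,
\[
\sum_{n\in\Z}\big(\vartheta_0(n)-\vartheta^\sharp(n)\big)\e(-tn)\ll xQ^{-1/2}L^4.
\]
\end{lemma}

\begin{proof}
Put $S(t)=\sum_n\vartheta_0(n)\e(-tn)$ and $T(t)=y^{-1}\sum_{h=1}^y\e(th)$. The sum in the statement equals
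\[
S(t)\Big(1-\sum_{q(\beta)\le Q}T(t-\beta)\Big).
\]
There are at most $Q^2$ points $\beta$, at mutual distances at least $Q^{-2}$. Let $\beta_0$ be one nearest to $t$. Each of the others satisfies $\abs{T(t-\beta)}\le Q^2/y$. Since $Q^4/y\ll1/Q$, the bracket is $1-T(t-\beta_0)+O(1/Q)$. In particular it is bounded.

If $\norm{t-\beta_0}\le Q/x$, then $T(t-\beta_0)=1+O(1/Q)$ and the bound $S(t)\ll x$ suffices. Otherwise, Dirichlet's theorem provides a reduced fraction $a/q$ with $q\le x/Q$ and $\abs{t-a/q}\le Q/(qx)$. Necessarily $q>Q$, and Lemma~\ref{lem:vinogradov} gives $S(t)\ll xQ^{-1/2}L^4$.
\end{proof}

We write $f=f^-+f^+$, where $f^-=\sum_{j<\ell}f_jX^j$, and we put
\[
\mathcal S_\beta(\bal)=\E\gamma(f^+(b_1),\beta)\e(\langle\bal+\beta\mathbf e_1,f\rangle).
\]

\begin{lemma}\label{lem:decomposition}
Uniformly for $\bal\in(\R/\Z)^k$,
\[
\mathcal S(\bal)=\sum_{q(\beta)\le Q}\mathcal S_\beta(\bal)+O(Q^{-1/3}).
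\]
\end{lemma}

\begin{proof}
By Fourier inversion, \eqref{eq:product}, Lemma~\ref{lem:approximant} and Lemma~\ref{lem:L1}, replacing $\vartheta$ by $\vartheta^\sharp$ in \eqref{eq:defS} produces an error
\[
\ll xQ^{-1/2}L^4\int_0^1\Phi_L(\bal+t\mathbf e_1)\,dt\le x^{2\eta}Q^{-1/2}L^4=Q^{-2/5}L^4.
\]
Next, $0\le f^-(b_1)<b_1^\ell\le\sqrt x$, so that
\[
\gamma(f(b_1),\beta)-\gamma(f^+(b_1),\beta)\ll L\sqrt x/y.
\]
Summed over $\beta$, this is $\ll LQ^4x^{-1/2}$. Both errors are $O(Q^{-1/3})$.
\end{proof}

\subsection{The contribution of the major arcs}

\begin{lemma}\label{lem:major}
There exist numbers $W_r\ge0$, independent of $\bal$ and $\beta$, such that $\sum_{r\le Q}W_r\ll1$ and the following holds. If $\bal\in(\Q/\Z)^k$, $\alpha_1=0$, $q(\beta)\le Q$ and $\bal^*=\bal+\beta\mathbf e_1$, then
\[
\frac{\abs{\mathcal S_\beta(\bal)}}{H(\bal)^{1-\delta}}\ll\frac{\Phi_\ell(\bal^*)}{H(\bal^*)^{1-\delta}}\sum_{r\mid q(\beta)}r^{1/2}W_r.
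\]
\end{lemma}

\begin{proof}
The polynomials $f^-$ and $f^+$ are independent. Averaging first over $f^-$, we get
\[
\abs{\mathcal S_\beta(\bal)}\le\Phi_\ell(\bal^*)\,\E\abs{\gamma(f^+(b_1),\beta)}.
\]
Let $\beta=a/q$ in lowest terms and let $n=f^+(b_1)\in[x,2x)$. The primes in $(n,n+y]$ are at most $3x$ and do not divide $q$. For such a prime,
\[
\e(-ap/q)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(-ap),
\]
where the Gauss sum satisfies $\abs{\tau(\overline\chi)}\le r^{1/2}$ if $\chi$ has conductor $r$. Moreover $\chi$ agrees at $p$ with the primitive character inducing it. Thus
\[
\E\abs{\gamma(f^+(b_1),\beta)}\le\frac1{\varphi(q)}\sum_{r\mid q}r^{1/2}W_r,
\]
where
\[
W_r=\frac1y\,\E\sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\Big|\sum_{f^+(b_1)<p\le f^+(b_1)+y}\chi(p)\log p\Big|.
\]
Lemma~\ref{lem:gallagher} with $N=3x$ and $P=Q^3$ shows that $\sum_{r\le Q}W_r\ll1$. Finally $\varphi(q)\gg q^{1-\delta}$ and $H(\bal^*)=qH(\bal)$.
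\end{proof}

\subsection{Conclusion on exponential sums}

\begin{proposition}\label{prop:average}
We have
\[
\sum_{\substack{H(\bal)\le D,\ \alpha_1=0\\ \bal\text{ generic}}}\frac{\abs{\mathcal S(\bal)}}{H(\bal)^{1-\delta}}\ll\exp(-c\sqrt L).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:decomposition}. By \eqref{eq:count} and \eqref{eq:sizes}, the error terms contribute $\ll D^{1+2\delta}Q^{-1/3}\ll Q^{-1/10}$. The points $\bal^*=\bal+\beta\mathbf e_1$ are distinct and generic, and their height is at most $DQ\le B^{\ell/7}$. By Lemma~\ref{lem:major} and \eqref{eq:generic}, the terms $\mathcal S_\beta(\bal)$ contribute
\[
\ll\sum_{r\le Q}r^{1/2}W_r\sum_{\substack{H(\bal^*)\le B^{\ell/7},\ \bal^*\text{ generic}\\ r\mid q(\alpha_1^*)}}\frac{\Phi_\ell(\bal^*)}{H(\bal^*)^{1-\delta}}\ll\exp(-c\sqrt L).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fixed}
If $\alpha_1=0$ and $\Delta\bal=\mathbf0$ in $(\Q/\Z)^k$, then
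\[
\mathcal S(\bal)=\frac\Delta{\varphi(\Delta)}\,\E\one_{\gcd(f(b_1),\Delta)=1}\e(\langle\bal,f\rangle)+o(1).
\]
\end{proposition}

\begin{proof}
Fix $Z\ge\Delta$ and apply Lemma~\ref{lem:decomposition}. As $H(\bal)\le\Delta^k$, Lemma~\ref{lem:major} and \eqref{eq:tail} show that the terms with $q(\beta)>Z$ contribute $O(Z^{-\delta})$, uniformly in $L$.

Let $q=q(\beta)\le Z$. By Lemma~\ref{lem:short}, $\gamma(n,\beta)=\mu(q)/\varphi(q)+o(1)$ uniformly for $x\le n<2x$. Hence
\[
\mathcal S_\beta(\bal)=\frac{\mu(q)}{\varphi(q)}\,\E\e(\beta f(b_1))\e(\langle\bal,f\rangle)+o(1).
\]
If $\mu(q)\ne0$ and $q\nmid\Delta$, then $\bal+\beta\mathbf e_1$ is generic, and the average is $o(1)$ by \eqref{eq:product} and Lemma~\ref{lem:pointwise}. The remaining terms are summed by means of the identity
\[
\sum_{q\mid\Delta}\frac{\mu(q)}{\varphi(q)}\sum_{q(\beta)=q}\e(\beta n)=\prod_{p\mid\Delta}\Big(1-\frac{p\one_{p\mid n}-1}{p-1}\Big)=\frac\Delta{\varphi(\Delta)}\one_{\gcd(n,\Delta)=1}.
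\]
We conclude by letting first $L$ and then $Z$ tend to infinity.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:BV}}

We pass from exponential sums to congruences in a form which will also serve for Proposition~\ref{prop:level}. Recall that $D=\Delta^kB^{\theta L}$.

\begin{lemma}\label{lem:congruences}
Let $w$ be any function on $\mathcal P_L$, and let $\Gamma:\Z^k\to[0,1]$ have period $\Delta$ in each variable. Then
\begin{multline*}
\sum_{\bd\in\mathcal D_L}15^{\omega(\bd)}\max_{\ba}\abs{\E w(f)\,\Gamma(f(b_1),\dots,f(b_k))\,R(f;\bd,\ba)}\\
\ll L^{15k}\sum_{\substack{H(\bal)\le D\\ \bal\text{ generic}}}\frac{\abs{\E w(f)\e(\langle\bal,f\rangle)}}{H(\bal)^{1-\delta}}.
\end{multline*}
If $\Gamma$ does not depend on its first variable, the inequality remains true with the conditions $d_1=1$ on the left and $\alpha_1=0$ on the right.
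\end{lemma}

\begin{proof}
The function $\Gamma$ is a linear combination of characters with frequencies $\bal'$ such that $\Delta\bal'=\mathbf0$, with coefficients of modulus at most $1$. Likewise $R(f;\bd,\ba)$ is a linear combination of the $\e(\langle\bal'',f\rangle)$, where $\bal''\ne\mathbf0$ and $q(\alpha_i'')\mid d_i$ for all $i$, with coefficients of modulus $1/\abs{\bd}$.

Since $\gcd(\abs{\bd},\Delta)=1$, the point $\bal=\bal'+\bal''$ is generic and determines $\bal'$ and $\bal''$. It satisfies $H(\bal)\le\Delta^kH(\bal'')\le D$. Writing $q_i=q(\alpha_i'')$ and $d_i=q_it_i$, we see that a given $\bal$ receives a total weight of at most
\[
\prod_{i=1}^k\Bigg(\frac{15^{\omega(q_i)}}{q_i}\sum_{t\le B^L}\frac{15^{\omega(t)}}t\Bigg)\ll\frac{L^{15k}}{H(\bal'')^{1-\delta}}\ll\frac{L^{15k}}{H(\bal)^{1-\delta}}.
\]
Under the additional conditions we have $\alpha_1'=\alpha_1''=0$.
\end{proof}

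Theorem~\ref{thm:BV} follows from the last assertion of the lemma, with $w(f)=\vartheta(f(b_1))$ and $\Gamma=1$, and from Proposition~\ref{prop:average}.

\subsection{Proof of Proposition~\ref{prop:level}}

For \eqref{eq:level1}, we apply Lemma~\ref{lem:congruences} with $w=1$ and $\Gamma(\mathbf n)=\one_{\gcd(n_1\cdots n_k,\Delta)=1}$. We then use \eqref{eq:product} and \eqref{eq:generic}, with $r=1$ and $\ell=L$.

When $f(b_1)$ is prime it is coprime to $\Delta$, because $f(b_1)\ge B^L>\Delta$. In the presence of the factor $\vartheta(f(b_1))$ we may therefore detect $\mathcal E$ by $\Gamma(\mathbf n)=\one_{\gcd(n_2\cdots n_k,\Delta)=1}$. Now \eqref{eq:level2} follows from Lemma~\ref{lem:congruences} and Proposition~\ref{prop:average}. Expanding this $\Gamma$ into characters and applying Proposition~\ref{prop:fixed} to each of them gives the asymptotic formula in \eqref{eq:mainterms}.

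It remains to prove that $\rho_L\gg1$. Consider the finite abelian group $\mathcal A=\prod_{p\mid\Delta}(\Z/p\Z)^{p-1}$. To an integer polynomial $g$ we attach the element $V(g)\in\mathcal A$ with coordinates $g(t)\bmod p$, for $p\mid\Delta$ and $1\le t\le p-1$. The sequence $V(X^j)$ is periodic in $j$. By Vandermonde's determinant, the subgroup it generates maps onto each factor $(\Z/p\Z)^{p-1}$. These factors have coprime orders, so this subgroup is $\mathcal A$.

Consequently, a nontrivial character $\chi$ of $\mathcal A$ takes a fixed value different from $1$ at $V(X^j)$, for all $j$ in some arithmetic progression. The average of $\chi(V(f))$ over the $f\in\mathcal P_L$ with $f_0=1$ is a product over the digits, and so it tends to $0$. Thus $V(f)$ becomes equidistributed in $\mathcal A$ on this set. If $f_0=1$ and no coordinate of $V(f)$ vanishes, then $f$ has no root modulo any $p\mid\Delta$, and hence $f\in\mathcal E$. Therefore
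\[
\liminf_{L\to\infty}\rho_L\ge\frac1B\prod_{p\mid\Delta}\Big(1-\frac1p\Big)^{p-1}>0.
\]

\subsection{Proof of Theorem~\ref{thm:main}}

Choose an absolute constant $C\ge16/\theta$ so large that Lemma~\ref{lem:maynard} applies to all $k\ge\exp(2C)$. Every base satisfies \eqref{eq:hyp}, so Proposition~\ref{prop:level} holds with any $b_i$ in the role of $b_1$. We write $I=I(G)$, $J_i=J_i(G)$ and
\[
U=\frac{\varphi(\Delta)}\Delta\log z,
\]
which is a constant multiple of $L$.

Expanding \eqref{eq:nu}, we see that $\nu(f)$ and $\nu(f)^2$ are both of the form
\[
\one_{\mathcal E}(f)\sum_{\bd\in\mathcal D_L}a(\bd)\prod_{i=1}^k\one_{d_i\mid f(b_i)},\qquad a(\bd)\ll15^{\omega(\bd)}.
\]
Indeed $d_i$ is the least common multiple of two or four squarefree integers coprime to $\Delta$, and $\abs{\bd}\le z^4=B^{\theta L}$. By \eqref{eq:level1}, the average of such an expression is
\[
\rho_L\sum_{\bd}\frac{a(\bd)}{\abs{\bd}}+O\big(\exp(-c\sqrt L)\big).
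\]
No coprimality between $d_1,\dots,d_k$ is imposed here, and $F$ is a finite sum of products $\prod_iF_i(t_i)$ with $F_i(t)=\int_t^\infty G_i$. The sum over $\bd$ is therefore a finite sum of products of $k$ sums of the type treated in Lemma~\ref{lem:sums}. Since $F_i'=-G_i$, we obtain
\begin{equation}\label{eq:moments}
\E\nu(f)=(\rho_LI+o(1))U^{-k},\qquad\E\nu(f)^2\ll L^{-k}.
\end{equation}

If $f(b_i)$ is prime, then it exceeds $z$ and only $v_i=1$ contributes to \eqref{eq:nu}. We repeat the computation in the other $k-1$ variables, using \eqref{eq:level2}, \eqref{eq:mainterms} and $F_i(0)=\int G_i$. This gives
\begin{align*}
\E\nu(f)\vartheta(f(b_i))&=\Big(\frac\Delta{\varphi(\Delta)}\rho_LJ_i+o(1)\Big)U^{1-k}\\
&=(\rho_LJ_i+o(1))U^{-k}\log z.
\end{align*}

Let $\Pi(f)$ be the number of $i$ for which $f(b_i)$ is prime. Since $\vartheta(f(b_i))\le2L\log B=8\theta^{-1}\log z$, we deduce that
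\[
\E\nu(f)\big(\Pi(f)-m\big)\ge\Big(\rho_L\Big(\frac\theta8\sum_{i=1}^kJ_i-mI\Big)+o(1)\Big)U^{-k}.
\]
We have $\log k\ge16m/\theta$, so the inner bracket is a positive constant by \eqref{eq:JI}. As $\rho_L\gg1$, the right-hand side is $\gg L^{-k}$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\[
L^{-2k}\ll\big(\E\nu(f)\one_{\Pi(f)\ge m}\big)^2\ll L^{-k}\,\E\one_{\Pi(f)\ge m}.
\]
This is the required lower bound. There are finitely many sets of $m$ bases among $b_1,\dots,b_k$, so one of them occurs for infinitely many $f$ and is compatible.

\subsection{Proofs of Theorem~\ref{thm:sets} and Corollary~\ref{cor:bases}}

Let $k=\lceil\exp(Cm)\rceil$. The interval $[B_0,Y]$ is covered by $O(\log\log Y)$ intervals of the form $[t,t^{1+\eta}]$ with $t\ge B_0$, the implied constant being absolute. If $C_m$ is large enough, one of these intervals contains $k$ elements of the given set. We apply Theorem~\ref{thm:main} to them, taking for $B$ the smallest one. This proves Theorem~\ref{thm:sets}.

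For part (i) of the corollary, we apply Theorem~\ref{thm:sets} to the set of the exceptional bases up to $Y$.

From now on let $m=2$. When $Y$ is large, any $k$ of the $n$ integers in $[Y/2,Y]$ include a compatible pair, by Theorem~\ref{thm:main}. Double counting shows that there are at least $\binom n2/\binom k2$ compatible pairs in this interval. Likewise any $k$ consecutive large integers include a compatible pair, so some difference $h<k$ occurs infinitely often. This proves (ii).

Finally, let $s_0\ge k/\eta$ be an integer such that $2^{s_0}\ge B_0$. Theorem~\ref{thm:main} applies to $B=g^{s_0}$ and to the bases $g^{s_0},\dots,g^{s_0+k-1}$, which proves (iii).

\end{document}
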